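# A short proof of the minimax theorem for optimal stopping under dynamic convex risk measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Karatzas and Yao proved that the game of control and stopping attached to a dynamic convex risk measure has a value, and they identified an optimal stopping time. We prove their theorem at full strength in three short steps. We use no result from optimal stopping theory, dynamic programming or backward SDEs. The same steps give their regularity theorem for the value, and show that the value exists without any left regularity of the reward.

## 1. The theorem

Let $(\mathcal F_t)$ be the augmented filtration of a $d$-dimensional Brownian motion $B$ on a complete probability space $(\Omega,\mathcal F,P)$, and fix $T<\infty$. Write $\mathcal S_\alpha$ for the set of stopping times with values in $[\alpha,T]$. Relations between random variables hold a.s., and relations between integrands hold $dt\otimes dP$-a.e.

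The data are:

- a bounded, adapted, right-continuous reward process $Y$;
- a penalty $f:[0,T]\times\Omega\times\mathbb R^d\to[0,\infty]$, measurable for the product of the predictable and Borel $\sigma$-fields, with $f(\cdot,\cdot,0)=0$.

No convexity, continuity or growth condition is imposed on $f$.

Each probability measure $Q\sim P$ has a density process $Z^Q=\mathcal E(\int\theta^Q\,dB)$. Its *kernel* $\theta^Q$ is predictable, with $\int_0^T|\theta^Q_s|^2ds<\infty$. Put
$$C^Q_t=\int_0^t f(s,\theta^Q_s)\,ds,\qquad X^Q=Y+C^Q .$$
For $\nu\in\mathcal S_0$ let
$$\mathcal Q_\nu=\{Q\sim P:\ \theta^Q=0\text{ on }[0,\nu],\ E_Q[C^Q_T]<\infty\},$$
$$\mathcal Q^k_\nu=\{Q\in\mathcal Q_\nu:\ |\theta^Q|\vee f(\cdot,\theta^Q)\le k\},\qquad \mathcal B_\nu=\bigcup_{k\ge1}\mathcal Q_\nu^k .$$
Thus $Z^Q_\nu=1$ and $C^Q_\nu=0$ for $Q\in\mathcal Q_\nu$, and $X^Q$ is bounded for $Q\in\mathcal B_\nu$.

For $Q\in\mathcal Q_0$, $\alpha\in\mathcal S_0$ and $\gamma\in\mathcal S_\alpha$, define
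$$J_\alpha(Q,\gamma)=E_Q\Big[Y_\gamma+\int_\alpha^\gamma f(s,\theta^Q_s)\,ds\,\Big|\,\mathcal F_\alpha\Big],\qquad R^Q(\alpha)=\operatorname*{ess\,sup}_{\gamma\in\mathcal S_\alpha}J_\alpha(Q,\gamma)\ \ge Y_\alpha .$$
The lower and upper values of the game are
$$\underline V(\nu)=\operatorname*{ess\,sup}_{\gamma\in\mathcal S_\nu}\ \operatorname*{ess\,inf}_{Q\in\mathcal Q_\nu}J_\nu(Q,\gamma),\qquad \overline V(\nu)=\operatorname*{ess\,inf}_{Q\in\mathcal Q_\nu}R^Q(\nu).$$

Call a stopping time $\sigma$ a *contact time* of $Q$ if $R^Q(\sigma)=Y_\sigma$. The time $T$ is always one. Set
$$\tau(\nu)=\operatorname{ess\,inf}\{\sigma\in\mathcal S_\nu:\ \sigma\text{ is a contact time of some }Q\in\mathcal B_\nu\}.\tag{1}$$
The left-regularity hypothesis is
$$\liminf_n E_Q[Y_{\gamma_n}]\le E_Q[Y_\gamma]\quad\text{whenever }Q\in\mathcal B_0\text{ and }\gamma_n\uparrow\gamma\text{ in }\mathcal S_0.\tag{L}$$

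**Theorem A** ([1, Theorem 3.1]). *Assume (L). For every $\nu\in\mathcal S_0$ we have $\tau(\nu)\in\mathcal S_\nu$ and*
$$\underline V(\nu)=\operatorname*{ess\,inf}_{Q\in\mathcal Q_\nu}J_\nu(Q,\tau(\nu))=\overline V(\nu)\ \ge Y_\nu .$$

The risk measure with penalty $f$ satisfies $\rho_{\nu,\gamma}(Y_\gamma)=-\operatorname{ess\,inf}_{Q\in\mathcal Q_\nu}J_\nu(Q,\gamma)$, so $\tau(\nu)$ minimizes the risk.

**Agreement with the statement in [1].** The hypothesis there is
$$\liminf_nE_Q[Y_{\gamma_n}\mid\mathcal F_{\gamma_1}]\le E_Q[Y_\gamma\mid\mathcal F_{\gamma_1}]\quad\text{for all }Q\in\mathcal Q_0\text{ and }\gamma_n\uparrow\gamma .$$
Applied to the sequence $0,\gamma_1,\gamma_2,\dots$, it gives (L).

The stopping time there is $\lim_k\operatorname{ess\,inf}_{Q\in\mathcal Q^k_\nu}\tau^Q(\nu)$. Here $\tau^Q(\nu)=\inf\{t\ge\nu:R^{Q,0}_t=Y_t\}$, and $R^{Q,0}$ is a right-continuous process with $R^{Q,0}_\sigma=R^Q(\sigma)$ for all $\sigma\in\mathcal S_0$. By right-continuity, $\tau^Q(\nu)$ is the smallest contact time of $Q$ in $\mathcal S_\nu$. So the stopping time of [1] is exactly (1). We will not need $R^{Q,0}$.

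## 2. Earlier proofs and what is new

The minimax identity appears in Karatzas and Kou [6] for American options, and in Föllmer and Schied [5, §6.5] in discrete time. The three proofs closest to ours are the following.

- **Karatzas and Zamfirescu** [8, Theorem 5.1] treat a bounded running reward, a continuous terminal reward, and drifts bounded uniformly in the control. They use the martingale theory of Snell envelopes, a lemma that the envelopes are directed downwards, and a limit of likelihood ratios.
- **Treviño-Aguilar** [13, Proposition 3.1] treats a family of measures that is stable under pasting, with no penalty, in a general filtration. This is the simplest earlier argument I know. It quotes El Karoui's optimal stopping theorem [4], pastes measures to show that the optimal times are directed downwards, and pastes again to compare with a given measure. It does not cover Theorem A, where there is a penalty and $\mathcal Q_\nu$ need not be stable under pasting.
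- **Bayraktar, Karatzas and Yao** [1] give the only proof I know of the full theorem. It uses Snell envelope theory, a directedness lemma and a pasting lemma. It then takes four successive limits along a four-index family of measures, three of them through Scheffé's lemma.

There are related theorems under different hypotheses: for stable classes of nonlinear expectations [2], Lipschitz backward SDEs [12], nondominated families [10], and families satisfying a compactness condition [3].

The main contribution here is the proof of Theorem A. It simplifies each part of the earlier scheme.

1. **Snell envelope theory is removed.** All three proofs above import it. Step 1 proves what is needed in a few lines, from the pathwise identity
$$X_{\alpha\wedge\beta}+X_{\alpha\vee\beta}=X_\alpha+X_\beta.\tag{2}$$
2. **The directedness lemmas are removed.** Step 2 takes any sequence realizing the infimum (1), switches measures once, and uses (2) again. Its only limit is bounded convergence under a fixed measure.
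3. **Unbounded kernels cost one limit.** Step 3 stops the truncated kernel when its likelihood ratio against $Q$ reaches $2$. This controls the density and the penalty together.

Several ideas are borrowed. Keeping the given measure until the switching time is the device of [13]. The truncation of kernels is from [1]. Defining optimal times by essential infima follows Kobylanski and Quenez [9]. The summable-errors argument in Step 1 is modelled on a familiar proof of the Hahn decomposition theorem. Pennanen and Perkkiö [11] also obtain optimal stopping times for a single measure without Snell envelopes, using the Banach–Alaoglu and Krein–Milman theorems.

Section 5 recovers the regularity theorem of [1]. Section 6 removes (L) from the minimax identity, a statement I have not seen for general $f$. Neither section is needed for Theorem A. The saddle point that [1] constructs under further assumptions is a separate result and is not considered here.

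## 3. Preliminaries

Besides the usual convergence theorems, the proof of Theorem A uses these textbook facts.

- The essential infimum or supremum of a family of random variables is attained along a countable subfamily [5, Theorem A.32]. Countable infima and suprema of stopping times are stopping times. In particular, $\tau(\nu)\in\mathcal S_\nu$.
- Every bounded predictable process is the kernel of some $Q\sim P$, by Novikov's criterion.
- If $\int_0^T|\eta^k_s|^2ds\to0$ in probability, then $\sup_{t\le T}|\int_0^t\eta^k\,dB|\to0$ in probability [7, Proposition 3.2.26].

We also record two direct consequences of the form of the densities.

**Locality.** Let $Q,Q'\in\mathcal B_0$, $\alpha,\alpha'\in\mathcal S_0$ and $A\in\mathcal F_\alpha$. Suppose that on $A$ we have $\alpha=\alpha'$, and $\theta^Q=\theta^{Q'}$ after time $\alpha$. Then for every $\gamma\in\mathcal S_0$,
$$J_\alpha(Q,\gamma\vee\alpha)=J_{\alpha'}(Q',\gamma\vee\alpha')\quad\text{and}\quad R^Q(\alpha)=R^{Q'}(\alpha')\qquad\text{on }A.\tag{3}$$
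Indeed, Bayes' rule gives
$$J_\alpha(Q,\gamma\vee\alpha)=E\Big[\frac{Z^Q_T}{Z^Q_\alpha}\Big(Y_{\gamma\vee\alpha}+\int_\alpha^{\gamma\vee\alpha}f(s,\theta^Q_s)\,ds\Big)\,\Big|\,\mathcal F_\alpha\Big].$$
The integrands for $(Q,\alpha)$ and $(Q',\alpha')$ agree on $A$, and conditional expectations given $\mathcal F_\alpha$ and $\mathcal F_{\alpha'}$ agree on $\{\alpha=\alpha'\}$. This proves the first equality. Taking the essential supremum over $\gamma$ proves the second.

**Switching.** Let $Q\in\mathcal B_\nu$, $\sigma\in\mathcal S_\nu$ and $Q_1,\dots,Q_n\in\mathcal B_0$. Let $A_1,\dots,A_n\in\mathcal F_\sigma$ partition $\Omega$. The predictable kernel
$$\theta'=\theta^Q\mathbf 1_{[0,\sigma]}+\sum_{i=1}^n\theta^{Q_i}\mathbf 1_{A_i}\mathbf 1_{(\sigma,T]}$$
is bounded, and so is $f(\cdot,\theta')$. It therefore defines a measure $Q'\in\mathcal B_\nu$. We say that $Q'$ *follows $Q$ until $\sigma$ and then $Q_i$ on $A_i$*. Since the kernels agree up to $\sigma$,
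$$Q'=Q\ \text{ on }\mathcal F_\sigma,\qquad X^{Q'}=X^Q\ \text{ on }[0,\sigma].\tag{4}$$

## 4. Proof of Theorem A

Fix $\nu$ and write $\tau=\tau(\nu)$. For $Q\in\mathcal Q_\nu$, write $J(Q,\gamma)=J_\nu(Q,\gamma)=E_Q[X^Q_\gamma\mid\mathcal F_\nu]$.

The idea is that the stopper always has a best reply at or after $\tau$, while the controller can make it useless to continue beyond a time arbitrarily close to $\tau$.

### Step 1. Best replies

*For each $Q\in\mathcal B_\nu$ there is a stopping time $\gamma\ge\tau$ with $J(Q,\gamma)=R^Q(\nu)$.*

Write $X=X^Q$ and $v=\sup_{\alpha\in\mathcal S_\nu}E_Q[X_\alpha]$. Let $\delta(\alpha)=v-E_Q[X_\alpha]\ge0$. By (2),
$$\delta(\alpha\wedge\beta)\le\delta(\alpha\wedge\beta)+\delta(\alpha\vee\beta)=\delta(\alpha)+\delta(\beta).$$
Choose $\alpha_n\in\mathcal S_\nu$ with $\delta(\alpha_n)\le2^{-n}$, and put $\beta_m=\inf_{n>m}\alpha_n$. The inequality above, right-continuity and bounded convergence give $\delta(\beta_m)\le2^{-m}$. The $\beta_m$ increase to some $\gamma\in\mathcal S_\nu$. By (L), and because $C^Q$ is bounded and continuous, $\delta(\gamma)=0$.

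Now let $\alpha\in\{\nu,\gamma\}$, $\beta\in\mathcal S_\alpha$ and $A\in\mathcal F_\alpha$. Comparing $\gamma$ with the stopping time $\beta\mathbf 1_A+\gamma\mathbf 1_{A^c}$ gives $E_Q[\mathbf 1_AX_\beta]\le E_Q[\mathbf 1_AX_\gamma]$. Hence $J_\alpha(Q,\beta)\le J_\alpha(Q,\gamma)$, and so $R^Q(\alpha)=J_\alpha(Q,\gamma)$.

For $\alpha=\nu$ this is the required equality. For $\alpha=\gamma$ it says that $\gamma$ is a contact time of $Q$, so $\gamma\ge\tau$. ∎

### Step 2. One switch

*For each $Q\in\mathcal B_\nu$ we have $\overline V(\nu)\le J(Q,\tau)$.*

Choose contact times $\sigma_i\in\mathcal S_\nu$ of measures $Q_i\in\mathcal B_\nu$ with $\inf_i\sigma_i=\tau$. Put $s_n=\sigma_1\wedge\dots\wedge\sigma_n$, so that $s_n\downarrow\tau$.

Fix $n$. For $i\le n$, let $A_i\in\mathcal F_{s_n}$ be the event that $i$ is the first index with $\sigma_i=s_n$. Let $Q'$ follow $Q$ until $s_n$ and then $Q_i$ on $A_i$. By (3),
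$$R^{Q'}(s_n)=R^{Q_i}(\sigma_i)=Y_{s_n}\quad\text{on each }A_i .$$
Let $\gamma_n\ge\tau$ be the best reply to $Q'$ from Step 1. By (2),
$$E_{Q'}\big[X^{Q'}_{\gamma_n}-X^{Q'}_{\gamma_n\wedge s_n}\,\big|\,\mathcal F_{s_n}\big]=E_{Q'}\big[X^{Q'}_{\gamma_n\vee s_n}-X^{Q'}_{s_n}\,\big|\,\mathcal F_{s_n}\big]\le R^{Q'}(s_n)-Y_{s_n}=0.\tag{5}$$
Conditioning on $\mathcal F_\nu$ and using (4), we obtain
$$\overline V(\nu)\le R^{Q'}(\nu)=J(Q',\gamma_n)\le J(Q',\gamma_n\wedge s_n)=J(Q,\gamma_n\wedge s_n).$$
Now $\tau\le\gamma_n\wedge s_n\le s_n\downarrow\tau$, and $X^Q$ is bounded and right-continuous. So the right side tends to $J(Q,\tau)$. ∎

### Step 3. One truncation

*For every $\sigma\in\mathcal S_\nu$ and every bounded $\mathcal F_T$-measurable $\xi$,*
$$\operatorname*{ess\,inf}_{Q\in\mathcal B_\nu}E_Q[\xi+C^Q_\sigma\mid\mathcal F_\nu]=\operatorname*{ess\,inf}_{Q\in\mathcal Q_\nu}E_Q[\xi+C^Q_\sigma\mid\mathcal F_\nu].$$

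Call the left side $U$. Only "$\le$" needs proof. Fix $Q\in\mathcal Q_\nu$ and write $\theta,Z,C$ for $\theta^Q,Z^Q,C^Q$. Set
$$\theta^k=\theta\,\mathbf 1_{\{|\theta|\vee f(\cdot,\theta)\le k\}},\qquad Z^k=\mathcal E\Big(\int\theta^k dB\Big),\qquad \rho_k=\inf\{t:Z^k_t\ge2Z_t\}\wedge T .$$
Since $C_T<\infty$, we have $f(\cdot,\theta)<\infty$ a.e. So $\int_0^T|\theta-\theta^k|^2ds\to0$ by dominated convergence. Consequently
$$\log\frac{Z^k_t}{Z_t}=-\int_0^t(\theta-\theta^k)\,dB+\frac12\int_0^t|\theta-\theta^k|^2ds\ \longrightarrow\ 0$$
uniformly in $t$, in probability. In particular $P(\rho_k=T)\to1$, and
$$H_k:=Z^k_{\rho_k}\,(\xi+C_{\sigma\wedge\rho_k})\ \longrightarrow\ Z_T\,(\xi+C_\sigma)\quad\text{in probability.}$$
The $H_k$ are uniformly integrable, because $E[Z_TC_T]<\infty$ and
$$|H_k|\le2Z_{\rho_k}\big(\|\xi\|_\infty+C_{\rho_k}\big)\le2E\big[Z_T(\|\xi\|_\infty+C_T)\,\big|\,\mathcal F_{\rho_k}\big].$$
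So the convergence holds in $L^1(P)$.

Let $Q_k$ have kernel $\theta^k\mathbf 1_{[0,\rho_k]}$, that is, density $Z^k_{\rho_k}$. Since $f\ge0$ and $f(\cdot,0)=0$, we have $Q_k\in\mathcal Q^k_\nu$ and $C^{Q_k}_\sigma\le C_{\sigma\wedge\rho_k}$. Therefore
$$U\le E_{Q_k}[\xi+C^{Q_k}_\sigma\mid\mathcal F_\nu]\le E[H_k\mid\mathcal F_\nu].$$
The right side tends to $E_Q[\xi+C_\sigma\mid\mathcal F_\nu]$ in $L^1(P)$, which proves the claim. ∎

### Conclusion

Step 2, followed by Step 3 with $\sigma=\tau$ and $\xi=Y_\tau$, gives
$$\overline V(\nu)\le\operatorname*{ess\,inf}_{Q\in\mathcal B_\nu}J(Q,\tau)=\operatorname*{ess\,inf}_{Q\in\mathcal Q_\nu}J(Q,\tau)\le\underline V(\nu)\le\overline V(\nu).$$
The choice $\gamma=\nu$ shows that $\underline V(\nu)\ge Y_\nu$. Theorem A is proved. ∎

## 5. Regularity of the value

Write $V$ for the common value. The next statement comprises Propositions 3.2 and 3.3 and Theorem 3.2 of [1].

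**Theorem B.** *Assume (L). Fix $\nu\in\mathcal S_0$ and let $\tau=\tau(\nu)$.*

1. *We have $V(\tau)=Y_\tau$. Moreover, $V(\nu)\le E_Q[V(\sigma)+C^Q_\sigma\mid\mathcal F_\nu]$ for all $Q\in\mathcal Q_\nu$ and all stopping times $\sigma$ with $\nu\le\sigma\le\tau$.*
2. *There is an adapted càdlàg process $V^0$ with $V^0_\gamma=\mathbf 1_{\{\gamma\ge\nu\}}V(\gamma\wedge\tau)$ for all $\gamma\in\mathcal S_0$.*
3. *The time $\tau_V=\inf\{t\ge\nu:V^0_t=Y_t\}$ is a stopping time, and $V(\nu)=\operatorname{ess\,inf}_{Q\in\mathcal Q_\nu}J_\nu(Q,\tau_V)$.*

*Proof.* Let $\sigma\in\mathcal S_0$ and $Q\in\mathcal B_0$. Replacing $\theta^Q$ by $0$ on $[0,\sigma]$ gives a measure in $\mathcal B_\sigma$. By (3), this changes neither $J_\alpha(Q,\cdot)$ nor $R^Q(\alpha)$ for $\alpha\ge\sigma$. There are two consequences.

First, by Step 3,
$$V(\sigma)=\operatorname*{ess\,sup}_{\gamma\in\mathcal S_0}\ \operatorname*{ess\,inf}_{Q\in\mathcal B_0}J_\sigma(Q,\gamma\vee\sigma).$$
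Hence (3) gives
$$V(\sigma)=V(\sigma')\quad\text{on }\{\sigma=\sigma'\},\qquad\sigma,\sigma'\in\mathcal S_0.\tag{6}$$

Second, if $\nu\le\sigma\le\tau$, the families in (1) that define $\tau(\sigma)$ and $\tau(\nu)$ coincide. So $\tau(\sigma)=\tau$, and Theorem A and Step 3 give
$$V(\sigma)=\operatorname*{ess\,inf}_{Q\in\mathcal B_0}J_\sigma(Q,\tau),\qquad\nu\le\sigma\le\tau.\tag{7}$$
Also $|V(\sigma)|\le\|Y\|_\infty$, since $Y_\sigma\le V(\sigma)\le R^P(\sigma)$.

*Part 1.* Taking $\sigma=\tau$ in (7) gives $V(\tau)=Y_\tau$. For $\nu\le\sigma\le\tau$, choose $Q_i\in\mathcal B_0$ with $\inf_iJ_\sigma(Q_i,\tau)=V(\sigma)$. Given $Q\in\mathcal B_\nu$, let $Q'$ follow $Q$ until $\sigma$, and then the first of $Q_1,\dots,Q_n$ that minimizes $J_\sigma(Q_i,\tau)$. By Theorem A, (3) and (4),
$$V(\nu)\le J_\nu(Q',\tau)=E_Q\Big[\min_{i\le n}J_\sigma(Q_i,\tau)+C^Q_\sigma\,\Big|\,\mathcal F_\nu\Big].$$
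Let $n\to\infty$, using bounded convergence. Step 3 with $\xi=V(\sigma)$ extends the resulting inequality to all $Q\in\mathcal Q_\nu$.

*Part 2.* Let $\nu\le\alpha\le\sigma\le\tau$. Since $\tau(\alpha)=\tau$, Part 1 applied at $\alpha$ with $Q=P$ gives
$$V(\alpha)\le E[V(\sigma)\mid\mathcal F_\alpha].\tag{8}$$

Let $\sigma_n\downarrow\sigma$ be stopping times in $[\nu,\tau]$, and put $D_n=V(\sigma_n)-V(\sigma)$. For $Q\in\mathcal B_0$, backward martingale convergence gives
$$V(\sigma_n)\le J_{\sigma_n}(Q,\tau)=E_Q[X^Q_\tau\mid\mathcal F_{\sigma_n}]-C^Q_{\sigma_n}\longrightarrow J_\sigma(Q,\tau).$$
So $\limsup_nD_n\le0$ by (7), while $E[D_n]\ge0$ by (8). The $D_n$ are uniformly bounded, so
$$E|D_n|\le2E[D_n^+]\to0.\tag{9}$$

Put $\pi(t)=(t\vee\nu)\wedge\tau$. The filtration $(\mathcal F_{\pi(t)})$ is complete and right-continuous. By (8) and (9), $V(\pi(t))$ is a submartingale in this filtration with right-continuous mean. It therefore has a càdlàg modification $M$ [7, Theorem 1.3.13].

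By (6), $M_\gamma=V(\pi(\gamma))$ whenever $\gamma\in\mathcal S_0$ takes finitely many values. Approximation from above and (9) extend this to all $\gamma\in\mathcal S_0$. By (6) again, the càdlàg process $V^0_t=\mathbf 1_{\{t\ge\nu\}}M_t$ satisfies the stated identity. Taking $\gamma$ constant shows that it is adapted.

*Part 3.* The time $\tau_V$ is the début of a progressive set, hence a stopping time. Since $V^0_\tau=V(\tau)=Y_\tau$, we have $\tau_V\le\tau$. Right-continuity gives $V(\tau_V)=V^0_{\tau_V}=Y_{\tau_V}$. Part 1 then yields $V(\nu)\le J_\nu(Q,\tau_V)$ for every $Q\in\mathcal Q_\nu$. The reverse inequality for the essential infimum follows from the definition of $\underline V(\nu)$. ∎

## 6. The value exists without left regularity

Without (L) there may be no optimal stopping time, as $Y_t=t\mathbf 1_{\{t<T\}}$ shows. The minimax identity still holds.

**Theorem C.** *Let $Y$ be bounded, adapted and right-continuous; do not assume (L). For $\nu\in\mathcal S_0$ and $\varepsilon>0$, put*
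$$\tau_\varepsilon=\operatorname{ess\,inf}\{\sigma\in\mathcal S_\nu:\ R^Q(\sigma)\le Y_\sigma+\varepsilon\text{ for some }Q\in\mathcal B_\nu\}.$$
*Then $\overline V(\nu)\le\varepsilon+\operatorname{ess\,inf}_{Q\in\mathcal Q_\nu}J_\nu(Q,\tau_\varepsilon)$. Consequently $\underline V(\nu)=\overline V(\nu)$.*

*Proof.* Hypothesis (L) entered only through Step 1. We replace that step by the claim
$$R^Q(\nu)=\operatorname*{ess\,sup}_{\gamma\in\mathcal S_{\tau_\varepsilon}}J(Q,\gamma)\qquad\text{for }Q\in\mathcal B_\nu.\tag{10}$$

Use the notation $X,v,\delta$ of Step 1, and let $\alpha\in\mathcal S_\nu$. There are $\beta_j\in\mathcal S_\alpha$ with
$$R^Q(\alpha)+C^Q_\alpha=\sup_jE_Q[X_{\beta_j}\mid\mathcal F_\alpha].$$
The maximum of the first $n$ terms equals $E_Q[X_\beta\mid\mathcal F_\alpha]$, where $\beta\in\mathcal S_\alpha$ is the first $\beta_j$ attaining that maximum. Monotone convergence therefore gives
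$$E_Q[R^Q(\alpha)+C^Q_\alpha]\le v,\quad\text{that is,}\quad E_Q[R^Q(\alpha)-Y_\alpha]\le\delta(\alpha).\tag{11}$$

Let $\alpha'=\alpha$ on $\{R^Q(\alpha)\le Y_\alpha+\varepsilon\}$, and $\alpha'=T$ elsewhere. By (3), $R^Q(\alpha')\le Y_{\alpha'}+\varepsilon$, so $\alpha'\ge\tau_\varepsilon$. By (11) and Markov's inequality, $Q(\alpha'\ne\alpha)\le\delta(\alpha)/\varepsilon$. Using (11) also at $\nu$, we get
$$0\le E_Q\big[R^Q(\nu)-J(Q,\alpha')\big]\le\delta(\alpha')\le\big(1+2\|X\|_\infty/\varepsilon\big)\,\delta(\alpha).$$
Since $\delta(\alpha)$ can be made arbitrarily small, (10) follows.

Now fix $Q\in\mathcal B_\nu$ and make the switch of Step 2, using times with $R^{Q_i}(\sigma_i)\le Y_{\sigma_i}+\varepsilon$ and $\inf_i\sigma_i=\tau_\varepsilon$. Then $R^{Q'}(s_n)\le Y_{s_n}+\varepsilon$. The computation (5) gives $J(Q',\gamma)\le\varepsilon+J(Q,\gamma\wedge s_n)$ for every $\gamma\in\mathcal S_\nu$. By (10) applied to $Q'$,
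$$\overline V(\nu)\le R^{Q'}(\nu)\le\varepsilon+E_Q\Big[\sup_{\tau_\varepsilon\le t\le s_n}X^Q_t\,\Big|\,\mathcal F_\nu\Big].$$
By right-continuity and bounded convergence, the right side tends to $\varepsilon+J(Q,\tau_\varepsilon)$. Step 3 extends this bound to all $Q\in\mathcal Q_\nu$. Hence $\overline V(\nu)\le\varepsilon+\underline V(\nu)$ for every $\varepsilon>0$. ∎

## References

1. E. Bayraktar, I. Karatzas and S. Yao, *Optimal stopping for dynamic convex risk measures*, Illinois J. Math. 54 (2010), 1025–1067. Statement numbers refer to arXiv:0909.4948.
2. E. Bayraktar and S. Yao, *Optimal stopping for non-linear expectations, Parts I and II*, Stochastic Process. Appl. 121 (2011); arXiv:0905.3601.
3. D. Belomestny, T. Hübner, V. Krätschmer and S. Nolte, *Minimax theorems for American options without time-consistency*, Finance Stoch. 23 (2019); arXiv:1708.08904.
4. N. El Karoui, *Les aspects probabilistes du contrôle stochastique*, Lecture Notes in Math. 876, Springer, 1981, 73–238.
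5. H. Föllmer and A. Schied, *Stochastic Finance: An Introduction in Discrete Time*, 2nd ed., de Gruyter, 2004.
6. I. Karatzas and S. G. Kou, *Hedging American contingent claims with constrained portfolios*, Finance Stoch. 2 (1998), 215–258.
7. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
8. I. Karatzas and I.-M. Zamfirescu, *Martingale approach to stochastic differential games of control and stopping*, Ann. Probab. 36 (2008), 1495–1527.
9. M. Kobylanski and M.-C. Quenez, *Optimal stopping in a general framework*, arXiv:1009.3862.
10. M. Nutz and J. Zhang, *Optimal stopping under adverse nonlinear expectation and related games*, Ann. Appl. Probab. 25 (2015), 2503–2534.
11. T. Pennanen and A.-P. Perkkiö, *Optimal stopping without Snell envelopes*, arXiv:1812.04112.
12. M.-C. Quenez and A. Sulem, *Reflected BSDEs and robust optimal stopping for dynamic risk measures with jumps*, arXiv:1212.6744.
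13. E. Treviño-Aguilar, *$\mathcal T$-systems and the lower Snell envelope*, arXiv:0902.4245.
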